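# Subvector Tests in an Instrumental Variables Regression With Heteroskedastic and Autocorrelated Errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies tests for some structural coefficients in an instrumental variable regression when the others may be weakly identified. With $k$ instruments and $m$ nuisance regressors, the subvector Anderson-Rubin (AR) statistic is bounded by a chi-square with $k-m$ degrees of freedom if the errors are homoskedastic. With heteroskedastic and autocorrelated (HAC) errors, the available bound has $k$ degrees of freedom. We prove that $k-m\omega$ suffice, for every variance matrix and every first stage. The number $\omega\in(0,1]$ is an explicit invariant of the variance matrix. It equals one for a Kronecker product, and is at least $2\sqrt\kappa/(1+\kappa)$ when the variance is within a factor $\kappa$ of a Kronecker product. The resulting test needs no pretest or simulation and is uniformly more powerful than the projection test. The same theorem covers over-identification tests, rank tests, and tests of instrument strength.

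## 1. Introduction

Applied instrumental variable (IV) regressions often contain several endogenous regressors, but confidence sets are reported for one coefficient at a time. When the instruments are weak, the other coefficients cannot be estimated consistently. Plugging in estimates can distort size, while protecting against all possible values wastes power. This is the subvector problem.

Two results anchor the theory of weak instruments with homoskedastic errors. For one endogenous regressor, Andrews, Moreira, and Stock (2006) use invariance to derive a power envelope, and find that the conditional likelihood ratio test of Moreira (2003) is close to it. For $k$ instruments and $m$ nuisance regressors, Guggenberger, Kleibergen, Mavroeidis, and Chen (2012) (GKMC hereinafter) prove that the subvector AR statistic is stochastically smaller than $\chi^2_{k-m}$, however weak the instruments are. Both results use the Kronecker product form of the variance matrix, which HAC errors destroy.

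The first line of work has been carried over to HAC errors. Moreira, Sharifvaghefi, and Ridder (2021) (MSR hereinafter) recover the symmetries by letting the variance move with the data, and use them to build an invariant test; see also Moreira and Moreira (2019) and Moreira, Ridder, and Sharifvaghefi (2026). These papers condition on a statistic that is sufficient under the null. This works because the null means form a linear space. In the subvector problem they form a singular cone.

To our knowledge, the GKMC theorem has no counterpart for a general variance matrix. Lee (2015) shows by example that its critical value can be too small; see the survey by Andrews, Stock, and Sun (2019). Projection, as in Dufour and Taamouti (2005), is valid but uses $\chi^2_k$. Chaudhuri and Zivot (2011), D. Andrews (2017), and I. Andrews (2018) give two-step methods that recover power when the nuisance coefficients are well identified. Guggenberger, Kleibergen, and Mavroeidis (2024) allow departures from a Kronecker product that vanish with the sample size, and otherwise switch to a two-step test. Andrews and Mikusheva (2016) bound minimum distance statistics using the maximal curvature of the null set, which is infinite here.

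We prove the missing theorem. For every positive definite variance matrix, the subvector AR statistic is stochastically smaller than a chi-square with $k-m\omega$ degrees of freedom. The constant $\omega$ depends only on the variance matrix, is invariant under the transformations of MSR, and is never zero. Hence, projection can always be improved, with no restriction on the instruments' strength. The cost of leaving the Kronecker model is of second order: if the variance is within a factor of two of a Kronecker product, each nuisance regressor still removes $0.94$ of a degree of freedom.

The bound holds for the distance to matrices of any given rank, and it has a noncentral version. We also give a refinement that removes a full degree of freedom for each strongly identified nuisance direction, and we prove uniform validity with an estimated variance and non-normal errors.

The proof bounds the Laplacian of the statistic and then compares heat flows. Comparing a distance function with a Bessel process is a classical device in geometry; see Calabi (1958) and Hsu (2002). Klartag (2018) obtains related Gaussian bounds for complex-analytic sets. In the Euclidean metric, matrices of a given rank form a minimal submanifold (Bordemann, Choe, and Hoppe (2021)), which corresponds to our case $\omega=1$. The new step is a Laplacian bound for an arbitrary variance matrix that stays finite where the curvature does not.

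Section 2 sets up the model. Section 3 defines $\omega$ and states the main theorem. Section 4 illustrates the bound and shows that some correction is necessary. Section 5 treats strong instruments and estimated variances. Section 6 gives the two lemmas behind the theory, and Section 7 concludes. The appendix contains all proofs.

## 2. The IV Model and Statistics

### 2.1 The HAC-IV model

After partialling out exogenous controls, the model is
$$y=Y\beta+W\gamma+u,\qquad [Y:W]=Z[\pi_Y:\pi_W]+[V_Y:V_W].$$
The matrix $Z$ holds $k$ fixed instruments, and $W$ holds $m$ endogenous regressors, where $1\le m<k$. We test $H_0:\beta=\beta_0$, leaving $\gamma$, $\pi_Y$, and $\pi_W$ unrestricted. Define
$$R=(Z'Z)^{-1/2}Z'[\,y-Y\beta_0:W\,]=M+\xi,$$
where $M$ is the mean. Under the null, $M=[\mu\gamma:\mu]$ with $\mu=(Z'Z)^{1/2}\pi_W$, so $M$ has rank at most $m$.

Until Section 5.2, we assume $vec(\xi)\sim N(0,\Sigma)$, with $\Sigma$ known and positive definite. We impose no other structure on $\Sigma$.

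### 2.2 Subvector and rank statistics

For matrices of the same size, let $\langle A,C\rangle=tr(A'C)$, and let $|A|$ be the corresponding norm. We write $\Sigma A$ for the matrix whose $vec$ is $\Sigma\,vec(A)$, and set
$$(A,C)=\langle A,\Sigma^{-1}C\rangle,\qquad \|A\|^2=(A,A).$$

For $b=(1,-\gamma')'$, the statistic of Anderson and Rubin (1949) is
$$AR(\beta_0,\gamma)=b'R'\left[(b'\otimes I_k)\Sigma(b\otimes I_k)\right]^{-1}Rb .$$
This is the squared $\|\cdot\|$-distance from $R$ to the linear space $\{x:xb=0\}$. The subvector statistic $\inf_\gamma AR(\beta_0,\gamma)$ is therefore the squared distance from $R$ to the matrices of rank at most $m$.

It costs nothing to allow any rank. Let $R=M+\xi$ be $k\times p$, let $1\le r<\min(k,p)$, and put $q=p-r$. Define
$$\mathcal N_r=\{x:\operatorname{rank}x\le r\},\qquad J(x)=\min_{z\in\mathcal N_r}\|x-z\|^2 .$$
Then $J(R)$ is the minimum chi-square rank statistic of Cragg and Donald (1997). The subvector problem is the case $r=m$ and $q=1$.

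We write $\chi^2_\nu(\delta)$ for a chi-square variable with real degrees of freedom $\nu>0$ and noncentrality $\delta$. The $1-\alpha$ quantile of the central distribution is $c_\nu(\alpha)$.

## 3. Invariance and the Fractional AR Test

### 3.1 An invariant of the variance matrix

As in MSR, we transform the data and the variance together. For nonsingular $g_1$ and $g_2$,
$$g\circ(R,\Sigma)=\left(g_1Rg_2',\ (g_2\otimes g_1)\Sigma(g_2'\otimes g_1')\right).\tag{1}$$
This action preserves rank, so it preserves the null set. The following function of $\Sigma$ governs the size of the test.

**Definition 1.** *Let $\omega=\omega(\Sigma)\ge0$ be given by*
$$\omega^2=\inf_{\Lambda,U,B}\ \frac{Var\left(tr(\Lambda'\xi U)\mid \xi B\right)}{Var\left(tr(\Lambda'\xi U)\mid \Lambda'\xi B\right)} .\tag{2}$$
*The infimum is over $k\times q$ matrices $\Lambda$ and $p\times q$ matrices $U$ and $B$ such that $B$ has rank $q$ and the denominator is positive.*

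In the subvector problem, $\Lambda$, $U$, and $B$ are vectors. The vector $\xi B$ is the error in the $k$ moment conditions, and $\Lambda'\xi U$ is the error in the derivative of one combination of them. Thus $1-\omega^2$ is a largest partial $R^2$. It measures how much the other moments help to predict that derivative, once its own moment $\Lambda'\xi B$ is included.

**Proposition 1.** *The following hold:*

*(i) The statistic $J(R)$ and the constant $\omega$ are invariant under (1).*

*(ii) If $\Omega$ and $\Phi$ are positive definite and*
$$\Omega\otimes\Phi\ \preceq\ \Sigma\ \preceq\ \kappa\,\Omega\otimes\Phi,\tag{3}$$
*then $2\sqrt\kappa/(1+\kappa)\le\omega\le1$.*

*(iii) If $a\Sigma\preceq\widetilde\Sigma\preceq b\Sigma$ for scalars $0<a\le b$, then $\omega(\widetilde\Sigma)\le\sqrt{b/a}\,\omega(\Sigma)$.*

**Comments: 1.** Every positive definite $\Sigma$ satisfies (3) for some $\kappa$, so $\omega>0$. A Kronecker product has $\omega=1$. We write $\rho=\sqrt{\omega^{-2}-1}$.

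**2.** Part (ii) avoids the optimization in (2). Take any Kronecker product, such as the homoskedastic variance formula. After rescaling it, (3) holds with $\kappa$ equal to the ratio of the extreme eigenvalues of $(\Omega\otimes\Phi)^{-1}\Sigma$.

**3.** Condition (3) holds with $\Phi=I_k$ if the errors are independent with variances between $\Omega$ and $\kappa\Omega$. It also holds if the errors are stationary and $2\pi$ times their spectral density lies between these matrices. If the variance of the full reduced form satisfies (3), one value of $\kappa$ serves for all $\beta_0$.

### 3.2 The fractional AR test

The next theorem is our main result.

**Theorem 1.** *Let $\nu=q(k-r\omega)$. For every positive definite $\Sigma$, every mean $M$, and every $c\ge0$,*
$$P\left(J(R)>c\right)\ \le\ P\left(\chi^2_\nu(J(M))>c\right).$$
*In particular, the test that rejects $H_0:\beta=\beta_0$ when*
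$$\inf_\gamma AR(\beta_0,\gamma)>c_{k-m\omega}(\alpha)\tag{4}$$
*has null rejection probability at most $\alpha$ for all $\gamma$, $\pi_Y$, and $\pi_W$.*

**Comments: 1.** We call (4) the fractional AR test. It uses the same statistic as the projection test and a strictly smaller critical value. It is therefore more powerful at every alternative, and its confidence set is contained in the projection set.

**2.** Any positive lower bound can replace $\omega$. Under (3), the number of degrees of freedom can be taken to be
$$k-m+m\,\frac{(\sqrt\kappa-1)^2}{1+\kappa}.$$
For $\kappa=1$, we recover the Gaussian bound of GKMC. For the Kronecker case of rank tests, see Schott (1984).

**3.** If $Y$ is absent, (4) tests the over-identifying restrictions. With one endogenous regressor, its statistic is the minimized continuously-updated objective that enters the likelihood ratio in MSR. Their model thus has a specification test with $k-\omega$ degrees of freedom that is valid under weak instruments.

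**4.** Let $R$ instead be the $k\times p$ matrix of standardized first-stage estimates, with $r=p-1$. Then $J(M)$ measures the strength of identification. The theorem gives a test of $J(M)\le\delta$ based on $\chi^2_{k-(p-1)\omega}(\delta)$. Stock and Yogo (2005) use the corresponding bound with $k$ degrees of freedom for homoskedastic errors.

**5.** As with projection, the minimum in (4) must be global.

## 4. Numerical Illustrations

Table 1 evaluates the degrees of freedom using the lower bound in Proposition 1(ii). No simulation is involved.

*Table 1: Degrees of freedom of the fractional AR test*

| | $\kappa=1$ | $\kappa=1.5$ | $\kappa=2$ | $\kappa=4$ | $\kappa=10$ | Projection |
|---|---|---|---|---|---|---|
| $2\sqrt\kappa/(1+\kappa)$ | 1 | 0.98 | 0.94 | 0.80 | 0.57 | – |
| $k=2,\ m=1$ | 1 | 1.02 | 1.06 | 1.20 | 1.43 | 2 |
| $k=4,\ m=2$ | 2 | 2.04 | 2.11 | 2.40 | 2.85 | 4 |
| $k=6,\ m=5$ | 1 | 1.10 | 1.29 | 2.00 | 3.13 | 6 |

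In the last row with $\kappa=4$, the 5% critical value is $5.99$, whereas projection uses $12.59$.

The next design shows that the reduction must depend on $\Sigma$. Let $k=2$ and $m=1$. For independent standard normal variables $z_1,\dots,z_4$ and $\kappa\ge1$, set
$$\xi=\frac1{\sqrt2}\begin{pmatrix}\sqrt\kappa z_1+z_3&\sqrt\kappa z_2+z_4\\-\sqrt\kappa z_2+z_4&\sqrt\kappa z_1-z_3\end{pmatrix}.\tag{5}$$

**Proposition 2.** *In design (5), $\omega=2\sqrt\kappa/(1+\kappa)$. At $M=0$, we have $E\,J(R)=2-\pi\omega/2$, and $J(R)$ converges in distribution to $\chi^2_2$ as $\kappa\to\infty$.*

**Comment:** Theorem 1 removes $\omega$ degrees of freedom in this design, and no valid chi-square bound can remove more than $\pi\omega/2$. As $\kappa$ grows, the null rejection probability of the nominal 5% test based on $\chi^2_1$ approaches 14.7%.

## 5. Strong Instruments and Estimated Variance

### 5.1 Adapting to instrument strength

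When $\gamma$ is strongly identified, $k-m$ degrees of freedom are asymptotically correct for any $\Sigma$. We can recover them one direction at a time by spending a small part $\varepsilon$ of the level, as in Berger and Boos (1994).

Suppose that (3) holds. Let $s_1\ge s_2\ge\cdots$ be the singular values of $\Phi^{-1/2}R\,\Omega^{-1/2}$. For $\varepsilon\in(0,\alpha)$, let $\tau^2=c_{kp}(\varepsilon)$. For $j=1,\dots,r$, define
$$\widehat z_j=\max\{s_j-3\sqrt\kappa\,\tau,\,0\},\qquad \widehat\omega_j=\max\left\{\omega,\ \frac{\widehat z_j}{\widehat z_j+2\rho\kappa\tau}\right\},$$
with $\widehat\omega_j=1$ if $\rho=0$.

**Theorem 2.** *Let $\widehat\nu=q\left(k-\sum_{j=1}^r\widehat\omega_j\right)$. For every $M\in\mathcal N_r$,*
$$P\left(J(R)>c_{\widehat\nu}(\alpha-\varepsilon)\right)\le\alpha .$$

**Comments: 1.** We always have $\widehat\nu\le q(k-r\omega)$. For fixed $\Sigma$, $\widehat\omega_j\to1$ in probability whenever the $j$-th singular value of $M$ diverges. In the subvector problem, each strong direction therefore removes a full degree of freedom, and each weak direction removes at least $\omega$.

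**2.** In an over-identified model, AR tests are not efficient under strong instruments. The same device permits a switch to a valid test that is. Let $\widehat s$ be a measure of strength that lies within a known $\delta$ of its population value $s$ with probability at least $1-\varepsilon$. Let $a(\cdot)$ be nondecreasing with values in $[0,\alpha-\varepsilon]$. Reject if the other test rejects at level $a(\widehat s-\delta)$, or if (4) rejects at level $\alpha-\varepsilon-a(\widehat s+\delta)$. When $|\widehat s-s|\le\delta$, these levels are at most $a(s)$ and $\alpha-\varepsilon-a(s)$. The size is then at most $\alpha$, provided that rejection regions grow with the level.

### 5.2 Unknown variance and non-normal errors

We now drop normality and estimate the variance. Let $\widehat J_n$ be the statistic computed from $R_n=M_n+\xi_n$ and an estimator $\widehat\Sigma_n$. The dimensions $k$, $p$, and $r$ are fixed.

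**Theorem 3.** *Let $M_n\in\mathcal N_r$ be arbitrary. Suppose that, for some nonrandom positive definite $\Sigma_n$,*
$$\Sigma_n^{-1/2}vec(\xi_n)\to_dN(0,I)\quad\text{and}\quad\Sigma_n^{-1/2}\widehat\Sigma_n\Sigma_n^{-1/2}\to_pI .$$
*If $0\le\widehat\omega_n\le\omega(\widehat\Sigma_n)$, then*
$$\limsup_{n\to\infty}P\left(\widehat J_n>c_{q(k-r\widehat\omega_n)}(\alpha)\right)\le\alpha .$$

**Comment:** Size is controlled uniformly over any class of data generating processes in which the two convergence conditions hold along every sequence. We need no bounds on $\gamma$, on the first stage, or on the eigenvalues of $\Sigma_n$.

## 6. The Distance to the Null Set

Two lemmas drive the results. The first bounds $J$ from above by a quadratic function. We write $s_j(x)$ for the $j$-th largest singular value of $x$.

**Lemma 1.** *Let $x\notin\mathcal N_r$, and let $\widehat x$ be a nearest point of $\mathcal N_r$. There is a quadratic form $\mathcal Q$ such that, as $h\to0$,*
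$$J(x+h)\le J(x)+2(x-\widehat x,h)+\mathcal Q(h)+O(\|h\|^3),\qquad E\,\mathcal Q(\xi)\le q\Big(k-\sum_{j=1}^r\omega_j\Big).$$
*(i) We can take $\omega_j=\omega$ for all $j$.*

*(ii) If $I\preceq\Sigma\preceq\kappa I$, we can take*
$$\omega_j=\max\left\{\omega,\ \frac{s_j(\widehat x)}{s_j(\widehat x)+2\rho\kappa\sqrt{J(x)}}\right\}.$$

**Comment:** Holding the nuisance coefficients fixed gives $E\,\mathcal Q(\xi)=kq$, which is the projection bound. The reduction comes from letting them respond to $h$. Weak instruments make the null set highly curved, but the proof uses only a ratio of two quadratic forms. That ratio is at most $1/\omega$ at every instrument strength.

The second lemma converts such a bound into stochastic dominance.

**Lemma 2.** *Let $D$ be the squared $\|\cdot\|$-distance to a nonempty closed set, and let $\nu>0$. Suppose that for almost every $x$ there are a linear form $l$ and a quadratic form $\mathcal Q$ with $E\,\mathcal Q(\xi)\le\nu$ and*
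$$D(x+h)\le D(x)+l(h)+\mathcal Q(h)+o(\|h\|^2).$$
*Then $P(D(M+\xi)>c)\le P\left(\chi^2_\nu(D(M))>c\right)$ for all $M$ and $c\ge0$.*

**Comment:** The lemma does not require smoothness. Points with several minimizers put a kink in $D$, and the kink has the favorable sign.

## 7. Conclusion and Extensions

Homoskedastic subvector theory degrades gradually under HAC errors. One invariant of the variance matrix gives a valid reduction in the degrees of freedom. The reduction is always positive, and it is nearly complete for moderate departures from a Kronecker product. The result applies to any moment conditions that are affine in the nuisance parameter, provided that the moments and their derivatives have a nonsingular joint variance.

We have not found the smallest valid critical value for a given $\Sigma$. Proposition 2 shows that our reduction is within a factor $\pi/2$ of the best chi-square bound in one family of designs, but it may be conservative elsewhere. Under homoskedasticity, the conditional critical values of Guggenberger, Kleibergen, and Mavroeidis (2019) and Hoekstra and Windmeijer (2026) are smaller than ours. Extending them to HAC errors remains open, as does an extension of the subvector likelihood ratio test of Kleibergen (2021).

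## Appendix: Proofs

**Proof of Proposition 1.** (i) The action preserves rank and the norm $\|\cdot\|$, and so it preserves $J$. In (2), it replaces $(\Lambda,U,B)$ with $(g_1'\Lambda,g_2'U,g_2'B)$. This does not change the infimum.

(ii) Since $\Lambda'\xi B$ is a function of $\xi B$, we have $\omega\le1$. By part (i), we may assume $I\preceq\Sigma\preceq\kappa I$.

Subtracting $B(B'B)^{-1}B'U$ from $U$ changes $tr(\Lambda'\xi U)$ by a linear function of $\Lambda'\xi B$, and so changes neither variance in (2). We may thus assume $B'U=0$. Put $f=\Lambda U'$, scaled so that $|f|=1$. Then $tr(\Lambda'\xi U)=\langle f,\xi\rangle$, and $\langle f,\Gamma B'\rangle=0$ for every $k\times q$ matrix $\Gamma$.

The denominator in (2) is at most $\langle f,\Sigma f\rangle$. The numerator is
$$\min_\Gamma\ \langle f-\Gamma B',\Sigma(f-\Gamma B')\rangle\ \ge\ \frac{1}{\langle f,\Sigma^{-1}f\rangle},$$
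by the Cauchy-Schwarz inequality and $\langle f-\Gamma B',f\rangle=1$. Kantorovich's inequality (Horn and Johnson (2013, Section 7.4)) states that
$$\langle f,\Sigma f\rangle\langle f,\Sigma^{-1}f\rangle\le\frac{(1+\kappa)^2}{4\kappa}$$
when $|f|=1$ and the eigenvalues of $\Sigma$ lie in $[1,\kappa]$. The bound follows.

(iii) Each conditional variance is a minimum of quadratic forms in $\Sigma$, and so is monotone and homogeneous in $\Sigma$. Passing to $\widetilde\Sigma$ multiplies the numerator by at most $b$ and the denominator by at least $a$. $\square$

**Proof of Lemma 1.** *Step 1: first-order conditions.* Let $L=\Sigma^{-1}(x-\widehat x)$, which is nonzero. If $\widehat x$ had rank less than $r$, we could add any rank-one matrix to it without leaving $\mathcal N_r$. Then $\langle L,A\rangle=0$ for all rank-one $A$, which is impossible. So $\widehat x$ has rank $r$.

The curves $(I+tA)\widehat x$ and $\widehat x(I+tA)$ lie in $\mathcal N_r$ for all conformable $A$. Differentiating the squared distance at $t=0$ gives $L\widehat x'=0$ and $\widehat x'L=0$. Let $B$ be a $p\times q$ matrix whose columns are an orthonormal basis for the kernel of $\widehat x$. Then
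$$L=\Lambda B',\qquad \Lambda'\widehat x=0,\qquad\text{where }\Lambda=LB .\tag{6}$$

Let $\mathcal E=\{e:eB=0\}$. Its orthogonal complement for $(\cdot,\cdot)$ is $\mathcal E^\perp=\{\Sigma(\Gamma B'):\Gamma\in\mathbb R^{k\times q}\}$, which has dimension $kq$. Let $P$ and $P^\perp$ be the orthogonal projections on $\mathcal E$ and $\mathcal E^\perp$.

Let $\mathcal U=\{U\in\mathbb R^{p\times q}:B'U=0\}$, which has dimension $rq$. For $U\in\mathcal U$, define
$$v=\widehat xUB',\qquad w=\Sigma(\Lambda U'),\qquad a=\|P^\perp v\|,\qquad b=\|Pw\| .$$
If $a=0$, then $\widehat xU=vB=0$. The columns of $U$ are then both in the kernel of $\widehat x$ and orthogonal to it, so $U=0$.

*Step 2: a competitor.* For $e\in\mathcal E$ and $U\in\mathcal U$, the matrix
$$z=(\widehat x+e)(I-UB')=\widehat x+e-v-eUB'$$
is in $\mathcal N_r$, because $(\widehat x+e)B=0$. By (6),
$$\langle L,e\rangle=\langle L,v\rangle=0,\qquad\langle L,eUB'\rangle=(w,e).$$
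We will take $e$ and $U$ linear in $h$. Expanding $\|x+h-z\|^2$ then gives
$$J(x+h)\le J(x)+2(x-\widehat x,h)+\|h+v-e\|^2+2(w,e)+O(\|h\|^3).$$

Choose $e=P(h+v-w)$. The quadratic terms become
$$\|P^\perp(h+v)\|^2+2(Pw,h+v)-b^2 .$$
By (6), $(w,v)=tr(U\Lambda'\widehat xUB')=0$, so $(Pw,v)=-(P^\perp w,P^\perp v)$. The quadratic terms therefore equal
$$\|P^\perp h\|^2+2(n(U),h)+H(U),\tag{7}$$
where
$$n(U)=P^\perp v+Pw,\qquad H(U)=a^2-b^2-2(P^\perp w,P^\perp v).$$
The map $n$ is linear, and $\|n(U)\|^2=a^2+b^2$ is positive definite on $\mathcal U$.

*Step 3: the cross term.* Let $\mathcal F=\{\Sigma(\Lambda AB'):A\in\mathbb R^{q\times q}\}$, a subspace of $\mathcal E^\perp$. By (6), $v$ is orthogonal to $\mathcal F$, and hence so is $P^\perp v$. Let $d$ be the distance from $P^\perp w$ to $\mathcal F$. Then
$$|(P^\perp w,P^\perp v)|\le a\,d .$$

The map $\langle f,\xi\rangle\mapsto\Sigma f$ is an isometry from linear functions of $\xi$, with the covariance inner product, to matrices with $(\cdot,\cdot)$. It sends $tr(\Lambda'\xi U)$ to $w$. It sends the span of the entries of $\xi B$ to $\mathcal E^\perp$, and the span of the entries of $\Lambda'\xi B$ to $\mathcal F$. Consequently,
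$$Var\left(tr(\Lambda'\xi U)\mid\xi B\right)=b^2,\qquad Var\left(tr(\Lambda'\xi U)\mid\Lambda'\xi B\right)=b^2+d^2 .$$
Definition 1 gives $b^2\ge\omega^2(b^2+d^2)$, that is, $d\le\rho b$. Hence
$$H(U)\le a^2-b^2+2\rho ab\le\sqrt{1+\rho^2}\,(a^2+b^2)=\frac{\|n(U)\|^2}{\omega}.\tag{8}$$
The second inequality holds because the form $a^2-b^2+2\rho ab$ has eigenvalues $\pm\sqrt{1+\rho^2}$.

*Step 4: a local bound.* Suppose $I\preceq\Sigma\preceq\kappa I$. Let $\mathcal U_j\subset\mathcal U$ contain the matrices whose columns lie in the span of the first $j$ right singular vectors of $\widehat x$. Its dimension is $jq$. Since $J(x)=\langle L,\Sigma L\rangle\ge|\Lambda|^2$, for $U\in\mathcal U_j$ we have
$$b\le\sqrt\kappa\,|\Lambda U'|\le\sqrt{\kappa J(x)}\,|U|,\qquad a=\min_{e\in\mathcal E}\|v-e\|\ge\frac{|\widehat xU|}{\sqrt\kappa}\ge\frac{s_j(\widehat x)|U|}{\sqrt\kappa}.$$
The first inequality in (8) then gives
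$$H(U)\le\left(1+\frac{2\rho\kappa\sqrt{J(x)}}{s_j(\widehat x)}\right)\|n(U)\|^2\qquad\text{on }\mathcal U_j .\tag{9}$$

*Step 5: the choice of $U$.* Take a basis $U_1,\dots,U_{rq}$ of $\mathcal U$ such that the matrices $n_i=n(U_i)$ are orthonormal and
$$H\Big(\sum_i t_iU_i\Big)=\sum_i\eta_it_i^2,\qquad \eta_1\le\dots\le\eta_{rq}.$$
Let $j(i)=\lceil i/q\rceil$. We have $\eta_i\le1/\omega_{j(i)}$. In case (i), this follows from (8). In case (ii), it follows from (8), (9), and the Courant-Fischer theorem.

Set $t_i=-\omega_{j(i)}(n_i,h)$. Then (7) is at most
$$\mathcal Q(h)=\|P^\perp h\|^2-\sum_{i=1}^{rq}\omega_{j(i)}(n_i,h)^2 .$$
Finally, $E\|P^\perp\xi\|^2=kq$ and $E(n_i,\xi)^2=1$. $\square$

**Proof of Lemma 2.** Change coordinates so that $\xi$ is standard normal and $\|\cdot\|$ is Euclidean. Then $E\,\mathcal Q(\xi)$ is the trace of $\mathcal Q$.

*Step 1: an integral inequality.* The function $D(x)-\|x\|^2$ is an infimum of affine functions, and so is concave. We use Alexandrov's theorem (Evans and Gariepy (2015, Sections 6.3 and 6.4)). A concave function has a second-order Taylor expansion almost everywhere. Its distributional Hessian is a negative semidefinite measure, and the Taylor Hessian is the density of the absolutely continuous part.

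The hypothesis bounds the trace of the Taylor Hessian of $D$ by $2\nu$ almost everywhere. The singular part is nonpositive. Therefore
$$-\int\nabla D'\nabla\psi\ \le\ 2\nu\int\psi\tag{10}$$
for all smooth $\psi\ge0$ with compact support.

Where $D$ is differentiable, $\nabla D(x)=2(x-\widehat x)$ for a nearest point $\widehat x$. Thus $\|\nabla D\|^2=4D$ almost everywhere, and $\nabla D$ grows at most linearly. By mollification and truncation, (10) extends to locally Lipschitz $\psi\ge0$ such that $\psi$ and $\nabla\psi$ have Gaussian decay.

*Step 2: the chi-square flow.* Let $f$ be smooth and nondecreasing, with $f'$ compactly supported in $(0,\infty)$. For $t>0$ and $z\ge0$, let $Y_\nu(t,z)$ be distributed as $t\chi^2_\nu(z/t)$, and set $Y_\nu(0,z)=z$. Define $u(t,z)=Ef(Y_\nu(t,z))$. For imaginary $\lambda$,
$$Ee^{-\lambda Y_\nu(t,z)}=(1+2\lambda t)^{-\nu/2}\exp\left(-\frac{\lambda z}{1+2\lambda t}\right).$$
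Differentiating this formula and applying Fourier inversion gives
$$u_z=Ef'(Y_{\nu+2}),\qquad u_{zz}=Ef''(Y_{\nu+4}),\qquad u_t=\nu u_z+2zu_{zz}.$$
In particular, $u$, $u_z$, and $u_{zz}$ are bounded, and $u_z\ge0$.

*Step 3: interpolation.* Let $\varphi_s$ be the $N(M,sI)$ density. For $s\in(0,1]$, define
$$G(s)=\int u(1-s,D(x))\,\varphi_s(x)\,dx .$$
Below, $u$ and its derivatives are evaluated at $(1-s,D(x))$. The heat equation for $\varphi_s$ and integration by parts give
$$G'(s)=-\int u_t\varphi_s-\frac12\int u_z\,\nabla D'\nabla\varphi_s .$$
Apply (10) to $\psi=u_z\varphi_s$, whose gradient is $u_z\nabla\varphi_s+u_{zz}\varphi_s\nabla D$. This yields
$$-\frac12\int u_z\,\nabla D'\nabla\varphi_s\le\int\left(\nu u_z+2Du_{zz}\right)\varphi_s=\int u_t\varphi_s .$$
So $G'\le0$, and
$$Ef(D(M+\xi))=G(1)\le\lim_{s\downarrow0}G(s)=Ef\left(\chi^2_\nu(D(M))\right).$$
Let $f$ increase to the indicator of $(c,\infty)$. $\square$

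**Proof of Theorem 1.** The set $\mathcal N_r$ is closed and has Lebesgue measure zero. By Lemma 1(i), Lemma 2 applies to $D=J$ with $\nu=q(k-r\omega)$. In the subvector problem, $q=1$, $r=m$, and $J(M)=0$ under the null. $\square$

**Proof of Proposition 2.** The variance in (5) has eigenvalues $\kappa,\kappa,1,1$. Proposition 1(ii) gives $\omega\ge2\sqrt\kappa/(1+\kappa)$.

For the reverse inequality, take $\Lambda=B=(1,0)'$ and $U=(0,1)'$. The entry $\xi_{11}$ is independent of $(\xi_{12},\xi_{21})$, and the latter two have correlation $(1-\kappa)/(1+\kappa)$. The ratio in (2) is then $4\kappa/(1+\kappa)^2$.

Let $A^2=z_1^2+z_2^2$ and $C^2=z_3^2+z_4^2$, with $A,C\ge0$. Since $\det\xi=(\kappa A^2-C^2)/2$, the null set is the cone $\sqrt\kappa A=C$. In the coordinates $z$, the norm $\|\cdot\|$ is Euclidean. Hence, at $M=0$,
$$J(R)=\frac{(\sqrt\kappa A-C)^2}{1+\kappa}.$$
The mean follows from $EA^2=EC^2=2$ and $EA\cdot EC=\pi/2$. As $\kappa\to\infty$, the statistic converges to $A^2$. $\square$

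**Proof of Theorem 2.** If $\rho=0$, the result follows from Theorem 1. Otherwise, use (1) to standardize, so that $I\preceq\Sigma\preceq\kappa I$ and $s_j=s_j(R)$. Then
$$|s_j(x)-s_j(\widetilde x)|\le|x-\widetilde x|\le\sqrt\kappa\,\|x-\widetilde x\| .\tag{11}$$
Fix $M\in\mathcal N_r$, and define the nonrandom quantities
$$z_j=\max\{s_j(M)-2\sqrt\kappa\,\tau,\,0\},\qquad \nu_M=q\Big(k-\sum_{j=1}^r\max\Big\{\omega,\frac{z_j}{z_j+2\rho\kappa\tau}\Big\}\Big).$$
Note that $\nu_M\ge q(k-r)\ge1$.

Let $D$ be the squared distance to $\mathcal N_r\cup\{x:\|x-M\|\ge2\tau\}$. With $t=\|x-M\|$,
$$D(x)=\min\left\{J(x),\ (2\tau-t)_+^2\right\}.$$
We verify the hypothesis of Lemma 2 with $\nu=\nu_M$. Almost every $x$ falls in one of three cases.

- If $t>2\tau$, then $D$ vanishes near $x$.
- If $0<t<2\tau$ and $D(x)=(2\tau-t)^2$, then the smooth function $(2\tau-t)^2$ touches $D$ from above at $x$. Half of its Laplacian is $1-(kp-1)(2\tau-t)/t\le1\le\nu_M$.
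- If $D(x)=J(x)>0$, then $\sqrt{J(x)}\le\min\{t,2\tau-t\}\le\tau$ and $\|\widehat x-M\|\le\sqrt{J(x)}+t\le2\tau$. By (11), $s_j(\widehat x)\ge z_j$. Since $D\le J$ everywhere, Lemma 1(ii) gives the required bound.

As $D(M)=0$, Lemma 2 gives $P\left(D(R)>c_{\nu_M}(\alpha-\varepsilon)\right)\le\alpha-\varepsilon$.

The event $\|\xi\|\le\tau$ has probability $1-\varepsilon$. On this event, $J(R)\le\|\xi\|^2\le(2\tau-\|\xi\|)^2$, so $D(R)=J(R)$. Also, (11) gives $\widehat z_j\le z_j$, so $\widehat\nu\ge\nu_M$. The rejection probability is therefore at most $\varepsilon+(\alpha-\varepsilon)$. $\square$

**Proof of Theorem 3.** Let $J_n$ be the function $J$ based on $\Sigma_n$. Put $\nu_n=q(k-r\omega(\Sigma_n))$ and $c_n=c_{\nu_n}(\alpha)$.

There is $\delta_n=o_p(1)$ such that $(1-\delta_n)\Sigma_n\preceq\widehat\Sigma_n\preceq(1+\delta_n)\Sigma_n$. Hence $\widehat J_n\le(1+o_p(1))J_n(R_n)$. Proposition 1(iii) gives $\widehat\omega_n\le\omega(\Sigma_n)+o_p(1)$. The quantile $c_\nu(\alpha)$ is increasing and uniformly continuous in $\nu\in[1,kq]$. For each small $\delta>0$, rejection therefore implies
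$$\sqrt{J_n(R_n)}>\sqrt{c_n}-\delta,$$
outside an event whose probability tends to zero.

The function $\sqrt{J_n(M_n+\xi_n)}$ is 1-Lipschitz in $\Sigma_n^{-1/2}vec(\xi_n)$, whatever $M_n$ and $\Sigma_n$ are. Weak convergence implies that expectations converge uniformly over functions with a common bound and a common Lipschitz constant. Insert such a function between the indicators of $(\sqrt{c_n}-\delta,\infty)$ and $(\sqrt{c_n}-2\delta,\infty)$, and apply Theorem 1. We obtain
$$P\left(\sqrt{J_n(R_n)}>\sqrt{c_n}-\delta\right)\le P\left(\sqrt{\chi^2_{\nu_n}}>\sqrt{c_n}-2\delta\right)+o(1).$$
As $\delta\to0$, the probability on the right tends to $\alpha$, uniformly over $\nu_n\in[1,kq]$. $\square$
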